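\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb R}\def\S{\mathbb S}\def\pa{\partial}\def\ep{\varepsilon}
\def\A{{\bf A}}\def\e{{\bf e}}\def\J{{\bf j}}\def\O{{\cal O}}

\title{On transparent electromagnetic fields\\ in classical relativistic mechanics at fixed energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract.} We study scattering at one energy $E>c^2$ for the equation
$$
{d\over dt}\,{\dot x\over\sqrt{1-|\dot x|^2/c^2}}=-\nabla V(t,x)-{1\over c}\pa_t\A(t,x)+{1\over c}B(t,x)\dot x,\qquad x\in\R^d,\eqno(*)
$$
where $V$ and $\A$ are smooth and compactly supported in space-time and $B$ is the magnetic field of $\A$. The linearization of the scattering map at the zero field is injective modulo gauge. We prove that uniqueness nevertheless fails for $2\le d\le7$: every sufficiently small field can be continued in time, by a small electric potential, so that each particle of energy $E$ leaves exactly as if it had moved freely. We also prove that every compactly supported canonical transformation close to the identity is the scattering map at energy $E$ of a small electric potential. Transparency is a relativistic effect: for the nonrelativistic Newton equation we prove that no small nonzero potential is transparent. If the time delay is disregarded, transparent potentials exist for both equations and all $d\ge2$.

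\section{Introduction}

\subsection{The equation of motion}
Let $d\ge2$, $V\in C_0^\infty(\R^{1+d},\R)$, $\A\in C_0^\infty(\R^{1+d},\R^d)$ and $B_{i,k}=\pa_{x_i}\A_k-\pa_{x_k}\A_i$. Equation $(*)$ describes a particle of unit mass and charge. Its Hamiltonian is
\begin{equation}\label{ham}
H(p-\A/c)+V,\qquad H(p)=c^2\sqrt{1+|p|^2/c^2}.
\end{equation}
By the case $c=\infty$ we mean the Newton equation $\ddot x=-\nabla V(t,x)$, for which $H(p)=|p|^2/2$ and $\A=0$. In both cases we put $v(p)=\nabla H(p)$.

\subsection{Scattering at fixed energy}
Each solution equals $v_-t+x_-$ for large negative $t$ and $v_+t+x_+$ for large positive $t$. As in [Jo1] we write
$$
v_+=a(v_-,x_-),\qquad x_+=b(v_-,x_-).
$$
Fix an energy $E>H(0)$. Let $p_0$ and $v_0$ be the lengths of the momentum and of the velocity of a free particle of energy $E$. The scattering map at energy $E$ is the restriction $S_E$ of $(a,b)$ to $\{|v_-|=v_0\}\times\R^d$. All $x_-\in\R^d$ are allowed, so particles are sent from all directions, along all lines and at all times. The map $S_E$ records the deflection, the energy transfer, the displacement and the time delay. We call a field {\it transparent at energy $E$} if
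\begin{equation}\label{transp}
a(v_-,x_-)=v_-,\quad b(v_-,x_-)=x_-\qquad\hbox{for all }|v_-|=v_0,\ x_-\in\R^d.
\end{equation}

\subsection{The linearized problem}
To first order in the field, the data $a$ give the integrals of the force along all lines of speed $v_0$. Suppose that these integrals vanish, and take $\A=0$. Then $\hat V(\tau,\xi)=0$ on the open cone $|\tau|<v_0|\xi|$. Since $\hat V$ is entire, $V=0$. For general $\A$ one obtains in the same way that the Fourier transform of the field tensor vanishes on this cone. So the linearized problem has a unique solution. The question is whether the nonlinear problem has one too, as it does for small static fields of compact support.

\subsection{Main results}
\begin{theorem}\label{t1}
Let $c<\infty$, $2\le d\le7$, $E>c^2$, $k\in\mathbb N$ and $\ep>0$. There are $m$ and $\ep_0>0$ with the following property. Let $(V_0,\A_0)$ be smooth potentials supported in $\{-1<t<0,\ |x|<1\}$, of $C^m$ norm at most $\ep_0$. Then there is $V_1\in C_0^\infty(\R^{1+d})$, supported in $\{0\le t\le\ep\}$, such that $\|V_1\|_{C^k}\le\ep$ and the field $(V_0+V_1,\A_0)$ is transparent at energy $E$.
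\end{theorem}

Thus $S_E$ gives no information on a small field in the past of $\{t=0\}$, unless something is known about the field at later times. In particular there are infinitely many nonzero transparent fields. The next theorem describes the range of the direct problem near the identity.

\begin{theorem}\label{t2}
Let $c,d,E,k,\ep$ be as in Theorem \ref{t1}, and let $R>0$. There are $m$ and $\ep_0>0$ with the following property. Let $\Psi$ be a smooth canonical transformation of $\R^d_x\times\R^d_p$ which is the identity outside the ball of radius $R$, with $\|\Psi-{\rm id}\|_{C^m}\le\ep_0$. Then there is $V\in C_0^\infty(\R^{1+d})$ with $\|V\|_{C^k}\le\ep$ whose scattering map (with $\A=0$) satisfies
$$
(x_+,p_+)=\Psi(x_-,p_-)\qquad\hbox{whenever }|p_-|=p_0.
$$
Here $v_\pm=v(p_\pm)$.
\end{theorem}

So near the identity the data obey no compatibility condition other than being canonical. For $d=3$, two arbitrary small functions of five variables are produced by one potential of four variables. The linearized data, by contrast, satisfy the range conditions of an X-ray transform.

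\begin{theorem}\label{t3}
Let $c\le\infty$, $d\ge2$ and $E>H(0)$. Then Theorem \ref{t1} holds with \eqref{transp} replaced by: $a(v_-,x_-)=v_-$, and $b(v_-,x_-)-x_-$ is parallel to $v_-$, for all $|v_-|=v_0$ and $x_-\in\R^d$.
\end{theorem}

In Theorem \ref{t3} each particle leaves along its incoming line with its incoming velocity, possibly early or late. For $c=\infty$ this time delay cannot be removed. Consider potentials $V\in C_0^\infty(\R^{1+d})$, with $\A=0$, such that
\begin{equation}\label{small}
{\rm supp}\,V\subset[0,T]\times\R^d,\qquad T^2\sup\|\nabla_x^2V\|\le1/10 .
\end{equation}

\begin{proposition}\label{p1}
Let $c=\infty$, $d\ge2$ and $E>0$. If $V$ satisfies \eqref{small} and is transparent at energy $E$, then $V\equiv0$.
\end{proposition}

\begin{proposition}\label{p2}
Let $c\le\infty$, and let $V\not\equiv0$ satisfy \eqref{small}. If $a(v_-,x_-)=v_-$ for one $v_-$ and all $x_-$, then $\iint V\,dt\,dx<0$. In particular $V$ cannot be transparent for both signs of the charge.
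\end{proposition}

\begin{remark}
The substitution $(t,x)\mapsto(t/\mu,x/\mu)$ in the potentials preserves transparency, so a transparent field fits in any ball of space-time. Take a static field, as in [Jo1], whose potentials vanish on an open set, and put such a ball over that set. Particles of energy $E$ enter the ball with speed $v_0$, so $S_E$ is unchanged. Hence such a static field is not determined by $S_E$ among time-dependent fields.
\end{remark}

\begin{remark}
The restriction $d\le7$ is used only in Lemma \ref{l1}(ii), and we do not know whether it is necessary. We prove nothing about two or more energies, or about uniqueness within the class of static fields.
\end{remark}

\subsection{Historical remarks}
For static fields, Novikov [No] showed that the scattering data of the Newton equation at high energies determine the potential through its X-ray transform. Jollivet [Jo1] obtained the corresponding result for relativistic particles in an electromagnetic field. One sufficiently large energy determines a static field of compact support; see [GN], [No] and, for nonzero magnetic fields, [Jo2]. For static short range fields see [No, Conjecture B] and [Jo3]. Scattering data on one energy level of a general Hamiltonian are studied in [ES]. We know of no earlier published result on the fixed energy problem for $(*)$ with time-dependent fields.

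The analyticity argument of subsection 1.3 is the one used by Stefanov [St] for the light ray transform. That transform does not detect timelike singularities [LOSU], and our construction exploits the analogous fact for lines of speed $v_0$.

In quantum mechanics, Grinevich and Novikov [GrN] constructed static planar potentials of Schwartz class that are transparent at one energy. Their potentials do not have compact support. The closest result to Theorem \ref{t2} that we know is due to Burago and Ivanov [BI], who realize small symplectic perturbations of a lens map by Finsler metrics. There the Hamiltonian may depend on the momentum in an arbitrary way, whereas here only a function of $(t,x)$ is available.

Two ideas in the proof are classical. The first is Kapitza's effective potential of a rapidly oscillating field [LL, Section 30]. The second is Nash's method of correcting an error by the quadratic effect of oscillations, combined with smoothing [Na1], [Na2]. The additional point here is that waves whose phase speed is slightly above $v_0$ produce, at polynomial cost, any dependence on the direction of the particle, together with any first derivative in its energy. Propositions \ref{p1} and \ref{p2} are in the spirit of the Hopf-type rigidity theorems of [BP].

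\subsection{Structure of the paper}
Section 2 encodes the data by a solution of the Hamilton--Jacobi equation and describes one correction step (Lemmas \ref{l1}--\ref{l4}). Section 3 iterates this step and derives Theorems \ref{t1}--\ref{t3}. The lemmas are proved in Section 4, and the two propositions in Section 5.

\section{A correction step}

Constants $C$ and exponents $n,n_1,n_2,\dots$ depend only on $d,c,E$. Further dependence is shown by subscripts. We write $\nabla=\nabla_x$, and $d\omega$ for the probability measure on $\S^{d-1}$.

Consider, with the parameter $p$, the equation
\begin{equation}\label{hj}
\pa_te+H(p+\nabla e)-H(p)+V=0 .
\end{equation}
If $V$ and the initial value are small in $C^2$, the method of characteristics gives a smooth solution on any time interval of length at most $2$. The function $u=p\cdot x-tH(p)+e$ solves the Hamilton--Jacobi equation, and $\pa_pu$ is constant along its characteristics. Suppose $e=0$ before the field is switched on. Then, after it is switched off, the trajectory with data $(v(p),x_-)$ satisfies
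\begin{equation}\label{data}
p_+=p+\nabla e(t,x(t),p),\qquad x_-=x(t)-tv(p)+\pa_pe(t,x(t),p).
\end{equation}
The same holds for $\A\ne0$, with $H(p+\nabla e-\A/c)$ in \eqref{hj}.

Fix $\nu\in\{0,1\}$, and assume throughout Sections 2--4 that
\begin{equation}\label{hyp}
\nu=0,\qquad\hbox{or}\qquad\nu=1,\ c<\infty,\ d\le7 .
\end{equation}
For a function $F(x,p)$ define a function of $(x,\omega)\in\R^d\times\S^{d-1}$ by
$$
\J F=F(x,p_0\omega)\quad(\nu=0),\qquad \J F=\big(F,\ \omega\cdot\pa_pF\big)(x,p_0\omega)\quad(\nu=1).
$$
Put $\e=\J e$, let $e^0$ be its first component, and put $W=(\e,\nabla e^0)$. By the method of characteristics, the evolution of $W$ depends only on $V$ and on the initial value of $W$. We denote by $\|\cdot\|_m$ the $C^m$ norm. Our aim is to bring $W$ to zero.

A wave $f(x)\cos\Omega(t-\xi\cdot x)$ with $v_0|\xi|<1$ and large $\Omega$ has almost no effect at first order. At second order it acts as the Hamiltonian $f(x)^2K_\xi(p)$, where
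\begin{equation}\label{K}
K_\xi(p)={H''(p)(\xi,\xi)\over4(1-\xi\cdot v(p))^2}=\sqrt{1-{w^2\over c^2}}\ {\kappa^2-s^2/c^2\over4(1-s)^2},
\end{equation}
with $w=|v(p)|$, $\kappa=|\xi|$ and $s=\xi\cdot v(p)$. The function $\J K_{\kappa\omega'}(\omega)$ depends on $\omega,\omega'$ only through $\omega\cdot\omega'$. By the Funk--Hecke formula there are vectors $\Lambda_l(\kappa)\in\R^{1+\nu}$ such that
\begin{equation}\label{FH}
\int\J K_{\kappa\omega'}(\omega)\,Y(\omega')\,d\omega'=\Lambda_l(\kappa)Y(\omega)
\end{equation}
for every spherical harmonic $Y$ of degree $l$.

\begin{lemma}\label{l1}
{\rm(i)} For each $l\ge0$ there are numbers $\kappa_{l,\alpha}$, $0\le\alpha\le\nu$, with $0<v_0\kappa_{l,\alpha}\le1-C^{-1}(l+1)^{-2}$, such that the matrix with columns $\Lambda_l(\kappa_{l,\alpha})$ has an inverse of norm at most $C(l+1)^C$.

{\rm(ii)} If $\nu=1$, there are $\kappa_\pm\in(0,1/v_0)$ such that the second component of $\Lambda_0(\kappa_\pm)$ has sign $\pm$.
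\end{lemma}

\begin{lemma}\label{l2}
There is $n_1$ with the following property. Let $L\ge C$ and $\delta>0$. Let $\e$ be smooth and supported in $\{|x|\le R\}$, with $\|\e\|_0\le\delta$. Then there are $I\le L^{n_1}$ vectors $\xi_i$ with $v_0|\xi_i|\le1-C^{-1}L^{-2}$, and real functions $f_1,\dots,f_I,U$ supported in $\{|x|\le R+1/L\}$, such that
$$
|\pa^\alpha f_i|\le C_\alpha\delta^{1/2}L^{n_1+|\alpha|},\qquad|\pa^\alpha U|\le C_\alpha\delta L^{n_1+|\alpha|},
$$
and the function $G(x,p)=U(x)+\sum_if_i(x)^2K_{\xi_i}(p)$ satisfies, for all $m\ge n_1$,
\begin{equation}\label{approx}
\|\J G-\e\|_1\le C_m\big(\delta L^{-6}+L^{n_1-m}\|\e\|_m\big).
\end{equation}
\end{lemma}

We apply these waves one after another. Put $n_2=3n_1+20$, $n_3=2n_2+n_1+3$ and
$$
\tau=L^{-n_2},\qquad\tau'={\tau\over I+1},\qquad\Omega=L^{n_3},\qquad\eta=\delta^{1/2}L^{n_1}\tau'^{-1/2}.
$$
Choose $n_4$ so that $\delta\le L^{-n_4}$ implies $\eta\Omega^3\le1$. For such $\delta$,
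\begin{equation}\label{par}
{L^2\over\Omega\tau'}\le\tau,\qquad\eta L^4\le\tau,\qquad\delta L^{3n_1+8}\le\tau .
\end{equation}
Fix $\chi\in C_0^\infty(0,1)$ with $\int\chi^2=1$, put $\chi_i(t)=\chi(t/\tau'-i)$, and define
\begin{equation}\label{V}
V(t,x)={\chi_0(t)^2\over\tau'}U(x)+\sum_{i=1}^I{\chi_i(t)\over\sqrt{\tau'}}f_i(x)\cos\Omega(t-\xi_i\cdot x).
\end{equation}
Then $\|V\|_{C^k}\le C_k\eta\Omega^k$. In particular $V$ is small in $C^2$.

Let $\varphi(t,x,P)$ solve \eqref{hj} with the parameter $P$ in place of $p$, and with $\varphi|_{t=0}=0$. We write $P=p_0\omega+q$, where $|q|\le c_0L^{-2}$ and $c_0>0$ is a small constant. For functions of $(t,x,\theta,\omega,q)$ that are $2\pi$-periodic in $\theta$, the notation $F=\O(\mu)$ means that, for all orders of differentiation,
$$
|\pa_t^{\,i}\pa_\theta^{\,j}\pa_{x,\omega}^\alpha\pa_q^\beta F|\le C_{i,j,\alpha,\beta}\ \mu\,\tau'^{-i}L^{|\alpha|+2|\beta|}.
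$$

\begin{lemma}\label{l3}
Let $\delta\le L^{-n_4}$. Then $G=\O(\delta L^{3n_1+4})$, and for every $m$
$$
\varphi(\tau,\cdot)=-G+\varphi'+\varphi'',
$$
where $\varphi'=\O(\delta L^{-10})$ with constants depending on $m$, and all derivatives of $\varphi''$ in $(x,\omega,q)$ of order at most $m+1$ are bounded by $C_mL^{-m}$.
\end{lemma}

\begin{lemma}\label{l4}
There is $n$ with the following property. Let $L\ge C$, let $W$ be supported in $\{|x|\le R\}$, and let $\|W\|_1\le\delta\le L^{-n}$. Then the potential \eqref{V} satisfies $\|V\|_{C^k}\le C_k\delta^{1/2}L^{n(k+1)}$. During the time $\tau\le1/L$ it takes $W$ to a function $W'$ supported in $\{|x|\le R+2/L\}$ such that, for all $m\ge n$,
\begin{align}
1+\|W'\|_m&\le C_m\big(1+\|W\|_m+\delta L^{m+n}\big),\label{high}\\
\|W'\|_1&\le C_m\big(\delta L^{-4}+L^{n-m}(1+\|W\|_m)\big).\label{low}
\end{align}
\end{lemma}

It matters that each further derivative in \eqref{high} costs only $L$, and not the frequency $\Omega$ of the waves. This is what makes the final potential infinitely smooth.

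\section{Cancellation of small scattering}

\begin{theorem}\label{t4}
Assume \eqref{hyp}, and let $k\ge2$ and $\ep>0$. There are $m_0$ and $\ep_0>0$ with the following property. Let $\e_0$ be smooth and supported in $\{|x|\le R\}$, and let $W_0=(\e_0,\nabla e_0^0)$ satisfy $\|W_0\|_{m_0}\le\ep_0$. Then there is $V\in C_0^\infty(\R^{1+d})$, supported in $[0,\ep]\times\{|x|\le R+\ep\}$, with $\|V\|_{C^k}\le\ep$, such that the solution of \eqref{hj} with $\e|_{t=0}=\e_0$ satisfies $\e=0$ for $t\ge\ep$.
\end{theorem}

\begin{proof}
We may assume that $\ep$ is small, and that $C_m\ge2$ in Lemma \ref{l4}.

{\it Parameters.} Put $N=4n+10$, $\beta=2n(k+1)+2$ and $m_0=N\beta$. Let $L_0$ be large, and put $\ep_0=\delta_0=L_0^{-\beta}$. Given integers $m_0\le m_1\le\cdots$, define
$$
\gamma_j=N/m_j,\qquad L_{j+1}=L_j^{1+\gamma_j},\qquad\delta_{j+1}=\delta_j/L_j .
$$
The sequence $\gamma_j$ is nonincreasing and $\beta\gamma_j\le1$. Hence, by induction,
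\begin{equation}\label{dl}
L_j^{-1/\gamma_j}\le\delta_j\le L_j^{-\beta}.
\end{equation}
We choose $m_j\to\infty$ so slowly that
\begin{equation}\label{slow}
2(j+1)C_m^{j+1}(1+\|W_0\|_m)\le L_j\qquad\hbox{for }m=m_j .
\end{equation}
To do so, call $m$ admissible at stage $j$ if
$$
2(i+1)C_m^{i+1}(1+\|W_0\|_m)\le L_j^{(1+N/m)^{i-j}}\qquad\hbox{for all }i\ge j .
$$
Since $\|W_0\|_{m_0}\le1$, the integer $m_0$ is admissible at stage $0$ when $L_0$ is large. If $m_j$ is admissible at stage $j$, it is admissible at stage $j+1$. Put $m_{j+1}=m_j+1$ if this integer is admissible at stage $j+1$, and $m_{j+1}=m_j$ otherwise. While $m_j$ stays constant, $\log L_j$ grows geometrically, so $m_j+1$ eventually becomes admissible. Thus $m_j\to\infty$.

{\it Induction.} We apply Lemma \ref{l4} on consecutive time intervals $[t_j,t_{j+1}]$, with $t_0=0$ and with parameters $(L_j,\delta_j)$. This gives potentials $V_j$ and states $W_{j+1}$. To justify it we must show that $\|W_j\|_1\le\delta_j$ for all $j$.

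Suppose this holds up to the index $j$, and put $m=m_j$. For $i<j$ we have $\gamma_im\ge N$, so $\delta_iL_i^{m+n}$ increases with $i$. Iterating \eqref{high} gives
$$
1+\|W_j\|_m\le C_m^j\big(1+\|W_0\|_m+j\,\delta_{j-1}L_{j-1}^{m+n}\big),
$$
where the last term is absent for $j=0$. By \eqref{dl},
$$
L_j^{n-m}\le\delta_jL_j^{n-m+m/N}\le\delta_jL_j^{-4}.
$$
Since $(L_{j-1}/L_j)^m\le L_{j-1}^{-N}\le L_j^{-N/2}$, we also have
$$
L_j^{n-m}\delta_{j-1}L_{j-1}^{m+n}\le\delta_jL_j^{2n+1-N/2}=\delta_jL_j^{-4}.
$$
Now \eqref{low} and \eqref{slow} give
$$
\|W_{j+1}\|_1\le2(j+1)C_m^{j+1}(1+\|W_0\|_m)\,\delta_jL_j^{-4}\le\delta_{j+1}.
$$

{\it The limit.} By \eqref{slow}, $L_j\ge\max(L_0,2^j)$. So $\sum2/L_j\le\ep$ when $L_0$ is large. Hence $t_j\to t_\infty\le\ep$, and all supports lie in $\{|x|\le R+\ep\}$.

The $V_j$ have disjoint supports, and $\|V_j\|_{C^k}\le C_k/L_0\le\ep$ by \eqref{dl}. For any fixed $M$, the ratio of consecutive terms of the sequence $\delta_jL_j^M$ is $L_j^{M\gamma_j-1}$, which tends to $0$. Thus $V_j\to0$ in every $C^m$ norm, and $V=\sum V_j$ is infinitely smooth.

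Since $V$ is small in $C^2$, the solution of \eqref{hj} is smooth across $t_\infty$. Its state at time $t_j$ is $W_j$, and $W_j\to0$. So $\e=0$ at $t_\infty$, and therefore at all later times.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t3}]
Solve the Hamilton--Jacobi equation for $(V_0,\A_0)$ on $[-1,0]$, with $e=0$ at $t=-1$. At $t=0$ the function $\e$ has compact support, and $\|W\|_{m_0}$ is small if the potentials are small in $C^{m_0+3}$. Let $V_1$ be given by Theorem \ref{t4}.

If $\nu=1$, then $e$, $\nabla e$ and $\pa_pe$ vanish for $|p|=p_0$ and $t\ge\ep$. So \eqref{data} gives \eqref{transp}. If $\nu=0$, then $\nabla e=0$ there and $\pa_pe$ is parallel to $p$. This gives Theorem \ref{t3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Since $\Psi$ is canonical and close to the identity, it has a generating function. That is, there is $e_*\in C_0^\infty(\R^{2d})$, small in $C^m$, such that $(x_+,p_+)=\Psi(x_-,p)$ is equivalent to
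$$
p_+=p+\nabla e_*(x_+,p),\qquad x_-=x_++\pa_pe_*(x_+,p).
$$
Equation \eqref{hj} is invariant under $e\mapsto-e(-t,x,-p)$, $V\mapsto V(-t,x)$. Theorem \ref{t4} with $\nu=1$ therefore gives a potential, supported in $\{-\ep\le t\le0\}$, that takes $\e=0$ at $t=-\ep$ to $\e=\J e_*$ at $t=0$. Since $x(0)=x_+$, the claim follows from \eqref{data} at $t=0$.
\end{proof}

\section{Proofs of Lemmas \ref{l1}--\ref{l4}}

\subsection{Proof of Lemma \ref{l1}}
Let $\mu_{j,l}$ be the eigenvalue of the kernel $(\omega\cdot\omega')^j$ on harmonics of degree $l$. It vanishes unless $j-l$ is even and nonnegative. In that case the Funk--Hecke formula and Rodrigues' formula give
$$
\mu_{j,l}={\Gamma(d/2)\,j!\over2^j\,((j-l)/2)!\ \Gamma((j+l+d)/2)},\qquad{\mu_{j,l+2}\over\mu_{j,l}}={j-l\over j+l+d}.
$$
Thus $0\le\mu_{j,l}\le1$. For $l\in\{0,1\}$ and $j\equiv l$ (mod $2$), $\mu_{j,l}$ is comparable to $(j+1)^{-(d-1)/2}$. If $j\ge(l+d)^2$, then each of the at most $l/2$ ratios leading to $\mu_{j,l}$ is at least $1-2/(l+d)$. Hence
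\begin{equation}\label{mu}
\mu_{j,l}\ge C^{-1}j^{-(d-1)/2}\qquad\hbox{for }j\ge(l+d)^2,\ j\equiv l\ ({\rm mod}\ 2).
\end{equation}
Expanding \eqref{K} in powers of $s$, we find that $K_{\kappa\omega'}$ has the eigenvalue
$$
\lambda_l(\kappa,w)={1\over4}\sqrt{1-{w^2\over c^2}}\,\sum_{j\ge0}\alpha_j(\kappa)(\kappa w)^j\mu_{j,l},\qquad\alpha_j(\kappa)=(j+1)\kappa^2-{(j-1)_+\over c^2}.
$$
The first component of $\Lambda_l(\kappa)$ is $\lambda_l(\kappa,v_0)$. The second, if $\nu=1$, is $(1-v_0^2/c^2)^{3/2}\pa_w\lambda_l(\kappa,v_0)$.

For $1/c<\kappa<1/v_0$ we have $\kappa^2\le\alpha_j\le(j+1)\kappa^2$. Let $\pi_j$ be the probability distribution proportional to $\alpha_j(\kappa)(\kappa v_0)^j\mu_{j,l}$, and let $\bar\jmath_l(\kappa)$ be its mean. Then
\begin{equation}\label{logd}
\pa_w\log\lambda_l(\kappa,v_0)=-{v_0\over c^2-v_0^2}+{\bar\jmath_l(\kappa)\over v_0}.
\end{equation}

(i) Put $\vartheta=(1-v_0/c)/2$. Let $\kappa_{l,0}<\kappa_{l,1}$ be the endpoints of the interval
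$$
1-\vartheta(l+1)^{-2}\le v_0\kappa\le1-\tfrac12\vartheta(l+1)^{-2}.
$$
On this interval $\kappa>1/c$ and $|\Lambda_l|\le C(l+1)^6$. Take $j_*\in\{(l+d)^2,(l+d)^2+1\}$ with $j_*\equiv l$ (mod $2$). Then $(\kappa v_0)^{j_*+2}\ge C^{-1}$. By \eqref{mu}, the numbers $\lambda_l$, $\pi_{j_*}$ and $\pi_{j_*+2}$ are all at least $C^{-1}(l+1)^{-C}$. This settles the case $\nu=0$.

The quantity
$$
\pa_\kappa\log\alpha_j={2\kappa\over\kappa^2-c^{-2}(j-1)_+/(j+1)}
$$
is nondecreasing in $j$, so its covariance with $j$ is nonnegative. Therefore
$$
\bar\jmath_l{}'(\kappa)={\rm Cov}_\pi\big(j,\ j/\kappa+\pa_\kappa\log\alpha_j\big)\ge{{\rm Var}_\pi(j)\over\kappa}\ge{4\pi_{j_*}\pi_{j_*+2}\over\kappa}.
$$
By \eqref{logd}, the determinant of $\Lambda_l(\kappa_{l,0}),\Lambda_l(\kappa_{l,1})$ is a positive constant times
$$
\lambda_l(\kappa_{l,0},v_0)\,\lambda_l(\kappa_{l,1},v_0)\,\big(\bar\jmath_l(\kappa_{l,1})-\bar\jmath_l(\kappa_{l,0})\big)\ge C^{-1}(l+1)^{-C}.
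$$
Cramer's rule proves (i).

(ii) As $\kappa\to0$,
$$
\lambda_0={\kappa^2\over4}\sqrt{1-{w^2\over c^2}}\Big(1-{w^2\over dc^2}\Big)+O(\kappa^3),
$$
and this expansion can be differentiated in $w$. Since $c<\infty$, we get $\pa_w\lambda_0<0$ for small $\kappa$. This gives $\kappa_-$.

As $\kappa\to1/v_0$, the coefficient $\alpha_j$ is comparable to $j+1$. So for even $j$ the weights $\omega_j=\alpha_j(\kappa v_0)^j\mu_{j,0}$ are comparable to $(j+1)^{(3-d)/2}(\kappa v_0)^j$. Since $d\le7$, we have $\sum j\omega_j\to\infty$. For every $M$ we have $\sum\omega_j\le C_M+M^{-1}\sum j\omega_j$. Hence $\bar\jmath_0(\kappa)\to\infty$, and \eqref{logd} gives $\kappa_+$. \qed

\subsection{Proof of Lemma \ref{l2}}
Convolve $\e$ in $x$ with $L^d\varrho(Lx)$, where $\varrho$ is real and $\hat\varrho\in C_0^\infty$ equals $1$ near $0$. Let $F_l$ be the component of degree $l$ in $\omega$ of the result, and put $F=\sum_{l\le L}F_l$.

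The projection on degree $l$ has norm at most $C(l+1)^d$ on bounded functions, and it commutes with the spherical Laplacian. Therefore
\begin{equation}\label{smooth}
\|F-\e\|_1\le C_mL^{C-m}\|\e\|_m\quad(m\ge C),\qquad|\pa_x^\alpha F_l|+|\nabla_\omega\pa_x^\alpha F_l|\le C_\alpha\delta L^{C+|\alpha|}.
\end{equation}
By Lemma \ref{l1}(i) we can write $F_l=\sum_\alpha\rho_{l,\alpha}\Lambda_l(\kappa_{l,\alpha})$, where each $\rho_{l,\alpha}(x,\cdot)$ is a real harmonic of degree $l$. There is $M=\delta L^C$ such that $|\rho_{l,\alpha}|\le M/2$ and $|\pa_x^\beta\rho_{l,\alpha}|\le C_\beta ML^{|\beta|}$. By \eqref{FH},
$$
F(x,\omega)=\sum_{l,\alpha}\int\big(M+\rho_{l,\alpha}(x,\omega')\big)\,\J K_{\kappa_{l,\alpha}\omega'}(\omega)\,d\omega'+Z,\qquad Z=-M\sum_{l,\alpha}\Lambda_0(\kappa_{l,\alpha}).
$$
The densities $M+\rho_{l,\alpha}$ are positive, and $Z$ is a constant vector with $|Z|\le\delta L^C$.

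If $\nu=0$, put $M_0=Z$ and omit the terms with $M_\pm$ below. If $\nu=1$, Lemma \ref{l1}(ii) allows us to write
$$
Z=M_+\Lambda_0(\kappa_+)+M_-\Lambda_0(\kappa_-)+(M_0,0),\qquad M_\pm\ge0,\quad M_\pm+|M_0|\le\delta L^C .
$$
Thus $F$ is the sum of $\J M_0$ and of at most $CL$ integrals $\int\rho(x,\omega')\,\J K_{\kappa\omega'}\,d\omega'$. Each density $\rho$ is either $M+\rho_{l,\alpha}$ or a constant $M_\pm$. In both cases $|\pa_x^\beta\sqrt\rho|\le C_\beta\delta^{1/2}L^{C+|\beta|}$.

The integrands, and their first derivatives in $(x,\omega)$, are Lipschitz in $\omega'$ with constant $\delta L^C$. Partition the sphere into cells of diameter $L^{-C-10}$; polynomially many cells suffice. Replacing the integrals by Riemann sums then changes $F$ by at most $C\delta L^{-8}$ in $C^1$.

Let $\psi(x)$ equal $1$ for $|x|\le R$ and vanish for $|x|\ge R+1/L$, with $|\pa^\beta\psi|\le C_\beta L^{|\beta|}$. For each integral, and each cell with measure $\sigma$ and node $\omega'$, put
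$$
\xi_i=\kappa\omega',\qquad f_i(x)=\psi(x)\sqrt{\sigma\rho(x,\omega')}.
$$
Put also $U=\psi^2M_0$. Then $\|\J G-\psi^2F\|_1\le C\delta L^{-7}$. Since $\psi^2\e=\e$, the estimate \eqref{approx} follows from \eqref{smooth}. \qed

\subsection{Proof of Lemma \ref{l3}}
Put $v=v(P)$ and $\xi_0=0$. On the $i$-th time slot $[i\tau',(i+1)\tau']$ put $\xi=\xi_i$ and $D=1-\xi\cdot v$.

{\it The denominators.} Write $v_0\xi=r\omega'$ with $|\omega'|=1$ and $r\ge0$. At $q=0$,
$$
D=1-r+r|\omega-\omega'|^2/2\ge C^{-1}L^{-2},\qquad|\nabla_\omega D|\le\sqrt{2D}\le CLD .
$$
Passing to $|q|\le c_0L^{-2}$ changes $D$ and $\nabla_\omega D$ by $O(|q|)$. So for small $c_0$ the bounds $D\ge C^{-1}L^{-2}$ and $|\nabla_\omega D|\le CLD$ persist. Every other derivative of $D$ is bounded, hence at most $CL^2D$. It follows that $1/D=\O(L^2)$. Therefore $K_{\xi_i}=\O(L^4)$ and $G=\O(\delta L^{3n_1+4})$.

{\it Approximate solutions.} Regard $V$ as a function of $(t,x,\theta)$, by writing $\cos\theta$ for the cosine in \eqref{V}. Then $V=\O(\eta)$. For a function $F$, let $\bar F$ be its mean in $\theta$, and put $\tilde F=F-\bar F$. We only use functions for which $\tilde F$ vanishes when $t\notin\bigcup_i{\rm supp}\,\chi_i$. All operations below preserve this property, so the formulas on different slots join smoothly.

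Put
$$
X=\pa_t+v\cdot\nabla,\qquad{\cal Z}=\nabla-\Omega\xi\,\pa_\theta,\qquad Q(z)=H(P+z)-H(P)-v\cdot z .
$$
If $\Phi(t,x,\Omega(t-\xi\cdot x))$ is substituted in \eqref{hj}, the left side becomes
$$
{\cal P}\Phi=(X+\Omega D\pa_\theta)\Phi+Q({\cal Z}\Phi)+V .
$$
With $\pa_\theta^{-1}$ denoting the primitive of mean zero, define
$$
{\cal G}F={\pa_\theta^{-1}\tilde F\over\Omega D}+\int_0^t\bar F\big(s,x-(t-s)v\big)\,ds .
$$
If $F=\O(\mu)$, then by \eqref{par}
\begin{equation}\label{G}
(X+\Omega D\pa_\theta){\cal G}F=F+\O(\mu\tau),\qquad{\cal ZG}F=-{\xi\tilde F\over D}+\O(\mu\tau L)=\O(\mu L^2).
\end{equation}
Put $\Phi_0=0$ and $\Phi_{j+1}=\Phi_j-{\cal GP}\Phi_j$. We claim that
$$
{\cal P}\Phi_j=\O(\eta\tau^j),\qquad{\cal Z}\Phi_j=\O(\eta L^2),
$$
with constants depending on $j$. This holds for $j=0$. If it holds for $j$, then ${\cal Z}(\Phi_{j+1}-\Phi_j)=\O(\eta\tau^jL^2)$ by \eqref{G}. Since $Q$ vanishes to second order at $0$,
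$$
{\cal P}\Phi_{j+1}=\O(\eta\tau^{j+1})+Q({\cal Z}\Phi_{j+1})-Q({\cal Z}\Phi_j)=\O(\eta\tau^{j+1})+\O(\eta^2L^4\tau^j).
$$
As $\eta L^4\le\tau$, the claim follows.

{\it The leading term.} For $j\ge1$, \eqref{G} gives ${\cal Z}\Phi_j=\xi\tilde V/D+\O(\eta\tau L^2)$. Taking means in the definition of $\Phi_{j+1}$, and using Taylor's formula for $Q$ and \eqref{K}, we obtain
$$
-X\bar\Phi_{j+1}=\bar V+\overline{Q({\cal Z}\Phi_j)}={1\over\tau'}\Big(\chi_0^2U+\sum_i\chi_i^2f_i^2K_{\xi_i}\Big)+\O(\eta^2\tau L^4).
$$
Integrate along $X$ from $0$ to $\tau$. We have $\eta^2\tau\le2\delta L^{3n_1}$, so the remainder contributes $\O(\delta L^{3n_1+4}\tau)$. Replacing $x-(\tau-s)v$ by $x$ in the main term costs $\O(\delta L^{3n_1+5}\tau)$. At $t=\tau$ the function $\Phi_{j+1}$ is independent of $\theta$. Hence
$$
\Phi_{j+1}(\tau)=-G+\varphi',\qquad\varphi'=\O(\delta L^{-10}).
$$

{\it The remainder.} The difference between $\varphi$ and $\Phi_{j+1}(t,x,\Omega(t-\xi\cdot x))$ vanishes at $t=0$. It solves a linear transport equation with source $-{\cal P}\Phi_{j+1}$. So its value $\varphi''$ at $t=\tau$ satisfies $|\varphi''|\le C_j\tau^j$.

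Since $V$ is small in $C^2$, the characteristic flow for $\varphi$, and the inverse of its projection to $x$, have bounded first derivatives. Differentiating the characteristic equations repeatedly shows that the derivatives of $\varphi(\tau)$ of order at most $2m+2$ are bounded by $C_mL^{C_m}$. Those of $\Phi_{j+1}(\tau)$ are bounded by $C_{j,m}L^{4m+4}$.

By interpolation, the derivatives of $\varphi''$ of order at most $m+1$ are bounded by $C_{j,m}\tau^{j/2}L^{C'_m}$, where $C'_m$ does not depend on $j$. It remains to take $j$ large in terms of $m$. \qed

\subsection{Proof of Lemma \ref{l4}}
We use the following standard inequalities [H, Appendix A], in charts on the sphere. Let $\mu\ge1$, and let $\Xi$ be a map with $\|D\Xi\|_0\le C$. Then
\begin{align}
\|F\|_1&\le C_m\big(\mu\|F\|_0+\mu^{1-m}\|F\|_m\big),\label{i1}\\
\|F\circ\Xi\|_m&\le C_m\big(\|F\|_m+\|F\|_1\|D\Xi\|_{m-1}\big).\label{i2}
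\end{align}
If moreover $\Xi$ is a diffeomorphism with $\|D(\Xi^{-1})\|_0\le C$, then
\begin{equation}\label{i3}
\|D(\Xi^{-1})\|_{m-1}\le C_m\big(1+\|D\Xi\|_{m-1}\big).
\end{equation}

{\it A formula for $W'$.} Let $p=p_0\omega$. Consider the trajectory that starts at $y$ with momentum $P=p+q$, where $q=\nabla e^0(y,\omega)$, and let $x$ be its position at time $\tau$. It is a characteristic for both
$$
u=p\cdot x-tH(p)+e\qquad\hbox{and}\qquad u_P=P\cdot x-tH(P)+\varphi .
$$
Along it $\nabla u=\nabla u_P$, and $u-u_P$, $\pa_pu$, $\pa_Pu_P$ are constant. Comparing the times $0$ and $\tau$, and writing $\varphi$ for $\varphi(\tau,x,P)$, we get
\begin{equation}\label{comp}
y=x+Y(x,q,\omega),\qquad W'(x,\omega)=W(y,\omega)+\Theta(x,q,\omega).
\end{equation}
Here $Y=\pa_q\varphi-\tau v(P)$, and the components of $\Theta$ are
$$
\varphi-q\cdot\pa_q\varphi-\tau\big(H(P)-H(p)-q\cdot v(P)\big),\qquad\omega\cdot\big(\pa_q\varphi-\tau(v(P)-v(p))\big),\qquad\nabla\varphi .
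$$
The middle component is omitted if $\nu=0$. The function $\varphi$ vanishes for $|x|>R+1/L+C\tau$. So \eqref{comp} gives the statement on the support of $W'$.

{\it The high norm.} Only $|q|\le\delta$ occurs in \eqref{comp}. We may therefore cut off the terms containing $\varphi$ at $|q|\sim c_0L^{-2}$, and the other terms at $|q|\sim1$. Regard $Y$ and $\Theta$ as functions of $(x,Lq,\omega)$. In these variables each derivative of a term of class $\O$ costs a factor $L$. Lemma \ref{l3} and \eqref{par} give
$$
\|Y\|_m+\|\Theta\|_m\le C_m\big(1+\delta L^{m+3n_1+6}\big),\qquad\|Y\|_1+\|\Theta\|_1\le C/L .
$$
For the second bound, Lemma \ref{l3} is used with the fixed index $10$.

Put ${\cal B}=1+\|W\|_m+\delta L^{m+3n_1+6}$. The map $\Xi_1(x,y,\omega)=(x,L\nabla e^0(y,\omega),\omega)$ satisfies $\|D\Xi_1\|_0\le C$ and $\|D\Xi_1\|_{m-1}\le C+L\|W\|_m$. By \eqref{i2}, the functions $Y\circ\Xi_1$ and $\Theta\circ\Xi_1$ have $C^m$ norm at most $C_m{\cal B}$. Their $C^1$ norm is at most $C/L$.

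Consequently $(x,y,\omega)\mapsto(x,\,y-x-Y\circ\Xi_1,\,\omega)$ is a diffeomorphism. By \eqref{i3}, the solution $y(x,\omega)$ of the first equation in \eqref{comp} satisfies $\|Dy\|_0\le C$ and $\|Dy\|_{m-1}\le C_m{\cal B}$. Applying \eqref{i2} to the second equation gives $\|W'\|_m\le C_m{\cal B}$. This proves \eqref{high}.

{\it The low norm.} For $|q|\le\delta$, Lemma \ref{l3} with index $10$ and \eqref{par} give $|Y|+|\pa_q\Theta|\le CL^{-10}$. Hence
$$
|W'(x,\omega)-W(x,\omega)-\Theta(x,0,\omega)|\le C\delta L^{-10}.
$$
At $q=0$ we have $\Theta=(\J\varphi,\nabla\varphi)$. By Lemma \ref{l3}, this differs from $-(\J G,\nabla G)$ by at most $C_m(\delta L^{-8}+L^{-m})$. With \eqref{approx} we obtain
$$
\|W'\|_0\le C_m\big(\delta L^{-6}+L^{n_1-m}(1+\|W\|_m)\big).
$$
Apply \eqref{i1} with $\mu=L^2$, together with $\|W'\|_m\le C_m{\cal B}$. This gives \eqref{low} for $m\ge n$, provided $n\ge3n_1+12$. Finally, enlarge $n$ so that $n\ge\max(n_3,n_4)$. The bound on $V$ then follows from $\|V\|_{C^k}\le C_k\eta\Omega^k$. \qed

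\section{Proofs of Propositions \ref{p1} and \ref{p2}}

\begin{proof}[Proof of Proposition \ref{p1}]
Fix $p$ with $|p|=p_0$, and a unit vector $\zeta\perp p$. Let $x(t,y,p)$ be the solution that equals $y+pt$ for $t\le0$. By transparency it equals $y+pt$ for $t\ge T$ as well. So $z=x-y-pt$ has compact support in $(t,y)$.

Put $A=\pa_yx=I+\Gamma$ and $J=\zeta\cdot\pa_px$. Both solve the linearized equation $\ddot A=-\nabla^2V\,A$. Since $\zeta$ is tangent to the sphere $|p|=p_0$, we have $A=I$ and $J=t\zeta$ for $t\le0$ and for $t\ge T$. Condition \eqref{small} gives
\begin{equation}\label{Gam}
\|\Gamma\|\le1/10,\qquad T\|\dot\Gamma\|\le1/5,\qquad\|A^{-1}-I\|\le1/9 .
\end{equation}
The Wronskians are constant:
$$
A^T\dot A=\dot A^TA,\qquad A^T\dot J-\dot A^TJ=\zeta .
$$
Hence ${d\over dt}(A^{-1}J)=A^{-1}A^{-T}\zeta$. Take the scalar product with $\zeta$ and integrate. This gives
\begin{equation}\label{id}
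\int_0^T\big(|A^{-T}\zeta|^2-1\big)\,dt=0\qquad\hbox{for every }y .
\end{equation}
Put $f=\Gamma\zeta=(\zeta\cdot\pa_y)z$ and $g=\Gamma^T\zeta$. Then $A^{-T}\zeta=\zeta-A^{-T}g$ and $A^{-1}\zeta=\zeta-A^{-1}f$, so
$$
|A^{-T}\zeta|^2-1=-2\zeta\cdot f+2(A^{-1}f)\cdot g+|A^{-T}g|^2 .
$$
Integrate \eqref{id} in $y$. The term $\zeta\cdot f$ is a derivative of a compactly supported function, so it drops out. We obtain
$$
\langle A^{-1}f,g\rangle\le0\qquad\hbox{in }L^2([0,T]\times\R^d).
$$

The first Wronskian identity, applied to $\zeta$, reads $\dot f+\Gamma^T\dot f=\dot g+\dot\Gamma^Tf$. Therefore
$$
g=f+\Gamma^Tf-2\int_0^t\dot\Gamma^Tf\,ds .
$$
By \eqref{Gam}, $\|g-f\|_{L^2}\le{1\over2}\|f\|_{L^2}$. It follows that
$$
0\ge\langle A^{-1}f,g\rangle\ge\Big(1-{1\over9}-{10\over9}\cdot{1\over2}\Big)\|f\|_{L^2}^2={1\over3}\|f\|_{L^2}^2 .
$$
Thus $(\zeta\cdot\pa_y)z=0$. Since $z$ has compact support, $z=0$. So $\nabla V(t,y+pt)=0$ for all $(t,y)$, and $V\equiv0$.
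\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
Let $v(p)=v_-$. Since $\|H''\|\le1$, condition \eqref{small} gives $\|\pa_yx-I\|\le1/10$ on $[0,T]$. So \eqref{hj} has a smooth solution on $[0,T]$ with $e|_{t=0}=0$, and this solution has compact support in $x$.

By \eqref{data} and the hypothesis, $\nabla e=0$ at $t=T$. Hence $e=0$ at $t=T$. Integrating \eqref{hj} over $[0,T]\times\R^d$ gives
$$
\iint\big(H(p+\nabla e)-H(p)-v(p)\cdot\nabla e\big)\,dt\,dx=-\iint V\,dt\,dx .
$$
Since $H$ is strictly convex, the left side is positive unless $\nabla e\equiv0$. In that case $e\equiv0$, and \eqref{hj} gives $V\equiv0$, which is excluded. Reversing the sign of the charge replaces $V$ by $-V$, and this proves the last statement.
\end{proof}

\end{document}
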